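\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Om}{\Omega}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\Ex}{E_{\mathrm{ext}}}
\DeclareMathOperator{\Div}{Div}

\begin{document}

\title[The two-dimensional Boltzmann--Poisson system]{Global existence for the two-dimensional Boltzmann--Poisson system with linear collisions}
\author{Claude}
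\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q83, 35Q20, 35B45, 82D37, 82D10}
\keywords{Boltzmann--Poisson system, linear Boltzmann operator, semiconductors, ionization, global existence, compensated integrability}

\begin{abstract}
We consider the Vlasov--Poisson system with a linear Boltzmann collision operator, the basic kinetic model of a non-degenerate semiconductor. The collisions destroy the maximum principle of the Vlasov equation, and in more than one space dimension the large-data theory has been confined to renormalized solutions. We prove that in two space dimensions smooth decaying data of any size generate a unique global classical solution. In the plane this holds for any number of species, for repulsive and attractive forces, and for collisions that create particles. On the torus it holds for electrostatic forces and charge-conserving collisions. For the inflow problem in a bounded domain we construct global weak solutions with bounded densities and field. The proof applies Serre's compensated integrability inequality to the distribution function and then to its power $3/2$. The first estimate is critical and closes on time steps controlled by the number of particles. The second is subcritical and bounds the field in $L^1_tL^\infty_x$.
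\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
Consider $N$ species of charged particles that move in their own field and scatter off a fixed background. Their distribution functions $f_i(t,x,\xi)\ge0$ satisfy
\begin{subequations}\label{eq:sys}
\begin{gather}
\partial_tf_i+v\cdot\nabla_xf_i+\frac{q_i}{m_i}\,E\cdot\nabla_vf_i=Q_i(f),\qquad f_i(0)=f_i^0,\qquad i=1,\dots,N,\label{eq:kin}\\
E=\Ex-\sigma\nabla\phi,\qquad -\Delta\phi=n:=\sum_iq_i\rho_i,\qquad \rho_i:=\int_{\R^d}f_i\,d\xi,\label{eq:poisson}
\end{gather}
\end{subequations}
with the collision operator
\begin{equation}\label{eq:Q}
Q_i(f)(\xi)=\sum_j\int_{\R^d}k_{ij}(\xi,\xi')f_j(\xi')\,d\xi'-\nu_i(\xi)f_i(\xi).
\end{equation}
The position $x\in\Om$ is two-dimensional. The velocity $\xi\in\R^d$ has $d\in\{2,3\}$ components, and $v\in\R^2$ denotes the first two; for $d=3$ we write $\xi=(v,w)$. The numbers $q_i\in\R$ and $m_i>0$ are charges and masses. The sign $\sigma=1$ corresponds to electrostatic and $\sigma=-1$ to gravitational forces. The given field $\Ex(t,x)$ accounts for doping and applied voltages.

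We treat three geometries. For $\Om=\R^2$ we set $\nabla\phi=-\frac{x}{2\pi|x|^2}*n$. For $\Om=\T^2$ the mean of $n$ is subtracted in the Poisson equation. For a smooth bounded domain $\Om\subset\R^2$ with outward normal $\mathbf n$ we impose
\begin{equation}\label{eq:bc}
\phi=0\ \text{ on }\partial\Om,\qquad f_i=f_i^b\ \text{ on }\Gamma_-,\qquad\text{where }\Gamma_\pm:=\{(x,\xi):x\in\partial\Om,\ \pm v\cdot\mathbf n>0\}.
\end{equation}

The main example is the semiconductor Boltzmann--Poisson system in the low-density approximation \cite{MRS90,MT07,Pou91}. Here $N=1$ and
\begin{equation}\label{eq:semi}
Q(f)=\int_{\R^d}s(\xi,\xi')\big(\mathcal M(\xi)f(\xi')-\mathcal M(\xi')f(\xi)\big)\,d\xi',
\end{equation}
with a Maxwellian $\mathcal M$ and a bounded cross-section $s\ge0$. The choice $s=1$ gives the relaxation operator $\rho\mathcal M-f$. A second example is impact ionization of a neutral gas, with electrons $e$ and ions $+$, a bounded ionization frequency $\nu_e$, and the kernels $k_{ee}=2\mathcal M_e(\xi)\nu_e(\xi')$ and $k_{+e}=\mathcal M_+(\xi)\nu_e(\xi')$.

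Although $Q$ is linear, it removes the estimate on which the regularity theory of the Vlasov--Poisson system is built. The gain term re-emits particles of all speeds at thermal velocities, so $\norm{f}_\infty$ may grow at the rate $\norm{\rho}_\infty$. To bound $\rho$ one needs a norm $y=\norm{\jb{\xi}^\ell f}_\infty$ with $\ell>d$, and the field acts on the weight. Since $\norm{\nabla\phi}_\infty\le C\norm{n}_1^{1/2}\norm{n}_\infty^{1/2}$, this leads to
\begin{equation}\label{eq:superlinear}
y'\le C\big(1+\norm{E}_\infty\big)\,y\le C\big(1+y^{1/2}\big)\,y,
\end{equation}
which controls $y$ for a finite time only.

\subsection{Main results}
We show that in two space dimensions the blow-up permitted by \eqref{eq:superlinear} does not occur. The hypotheses are listed in Assumption~\ref{ass:main}, and the notions of solution in Definition~\ref{def:sol}. No smallness is required.

\begin{theorem}[Global classical solutions]\label{thm:A}
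Let Assumption~\ref{ass:main}\,\textup{(A1)--(A4)} hold. Let either $\Om=\R^2$, or $\Om=\T^2$ and
\begin{itemize}[leftmargin=2.4em]
\item[\textup{(H)}] $\sigma=1$, and the collisions conserve charge: $\sum_iq_i\int k_{ij}(\xi,\xi')\,d\xi=q_j\nu_j(\xi')$ for all $j$ and $\xi'$.
\end{itemize}
Then \eqref{eq:sys} has a unique classical solution on $[0,\infty)$, and this solution is nonnegative.
\end{theorem}

\begin{theorem}[The inflow problem]\label{thm:B}
Let $\Om\subset\R^2$ be a smooth bounded domain and let Assumption~\ref{ass:main}\,\textup{(A1)--(A3)} hold. Then \eqref{eq:sys}--\eqref{eq:bc} has a weak solution on $[0,\infty)$ such that, for all finite $T$ and $p$,
\[
0\le f_i\le C_T\jb{\xi}^{-10}\ \text{ on }(0,T)\times\Om\times\R^d,\qquad \nabla\phi\in L^\infty\big((0,T),W^{1,p}(\Om)\big).
\]
\end{theorem}

Both examples above conserve charge. In the plane, Theorem~\ref{thm:A} needs neither detailed balance nor any conservation law, and it covers self-gravitating systems of arbitrary mass. The case of three space dimensions is not settled here; see Section~\ref{sec:disc}.

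\subsection{Background and related work}
\emph{Systems with a maximum principle.}
Without collisions, $\norm{f}_\infty$ is conserved. Classical solutions are then global in two dimensions \cite{UO78} and in three \cite{LP91,Pfa92}. The Fokker--Planck operator also admits a bound on $\norm{f}_\infty$ that is independent of the field, and the corresponding results are in \cite{Bou93,Deg86}. For the nonlinear semiconductor operator with Pauli factors one has $0\le f\le1$. Global smooth solutions of such systems were obtained by Poupaud \cite{Pou90}, by Mustieles \cite{Mus90} in dimensions one and two, and by Andr\'easson \cite{And97} in dimension three. The operator \eqref{eq:semi} provides no such bound.

\emph{The linear operator.}
For a prescribed field, the equation with the operator \eqref{eq:semi} was analysed by Poupaud \cite{Pou91}. Ben Abdallah and Tayeb \cite{BT04} treated the coupled inflow problem in one space dimension, where the mass bounds the field. In higher dimensions Masmoudi and Tayeb \cite{MT07} work with global renormalized solutions and derive the drift--diffusion limit from them. The a priori bounds in that setting are mass, energy and entropy, which do not make the product $Ef$ locally integrable. We are not aware of an earlier large-data result giving bounded or classical solutions for \eqref{eq:semi} in more than one space dimension.

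\emph{Compensated integrability.}
Serre \cite{Ser18} proved that the determinant of a positive symmetric tensor gains integrability when its divergence is a finite measure. He applied this to the mass--momentum tensor of kinetic equations. In \cite{Ser19} he treated Vlasov equations by writing a repulsive force as the divergence of a positive stress. His inequality, and its use on the mass--momentum tensor, are the main tools that we borrow.

\subsection{Contributions}
\begin{enumerate}[leftmargin=2.4em,label=\textup{(\arabic*)}]
\item \emph{Lebesgue bounds beyond the entropy.} Serre's determinant is large where the particles are spread out in velocity, and $\int f^{3/2}dv$ is large where they are concentrated. Together the two control $\rho^{3/2}$ without velocity weights (Lemma~\ref{lem:pointwise}). This is the quantity by which the collisions increase $\iint f^{3/2}$, so the estimate closes.

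\item \emph{No sign condition on the force.} We keep the force in the divergence of the tensor. In two dimensions it is bounded by the mass and $\int\rho^{3/2}$, and the resulting inequality is linear (Proposition~\ref{prop:first}).

\item \emph{A second application, to $f^{3/2}$.} Powers of $f$ are transported by the same flow. The tensor of $f^{3/2}$ gives $\rho\in L^{9/4}_{t,x}$ (Proposition~\ref{prop:second}). Since $9/4>2$, this bounds the field.
\end{enumerate}

\subsection{Strategy and outline}
Section~\ref{sec:prelim} fixes the setting and proves the auxiliary inequalities. Section~\ref{sec:apriori} establishes the $L^{9/4}$ bound. It is proved for nonnegative subsolutions, so that the loss term and the outflow through the boundary can be discarded. Section~\ref{sec:classical} combines the bound with a continuation criterion to prove Theorem~\ref{thm:A}. Section~\ref{sec:inflow} applies it to a regularized problem to prove Theorem~\ref{thm:B}.

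\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $\norm{\cdot}_p$ for the norm of $L^p$, $\jb{z}:=(1+|z|^2)^{1/2}$, $\rho:=\sum_i\rho_i$, and
\[
\Tr_F:=\partial_t+v\cdot\nabla_x+F(t,x)\cdot\nabla_v .
\]
On the torus we read $\jb{x}$ as $1$. Define the weight
\[
\omega:=\jb{\xi}^7\big(1+|x|^2+|\xi|^2\big)^{3/2}\ \text{ if }\Om=\R^2,\qquad \omega:=\jb{\xi}^{10}\ \text{ otherwise},
\]
and the norms $\norm{f}_{X_0}:=\sum_i\norm{\omega f_i}_\infty$ and $\norm{f}_{X_1}:=\norm{f}_{X_0}+\norm{\nabla_{x,\xi}f}_{X_0}$. In each geometry
\begin{equation}\label{eq:weight}
|v\cdot\nabla_x\omega|+|\nabla_\xi\omega|\le C\omega,\qquad C^{-1}\jb{x}^3\jb{\xi}^7\le\omega\le\jb{x}^3\jb{\xi}^{10}.
\end{equation}

\subsection{Assumptions}
\begin{assumption}\label{ass:main}\hfill
\begin{itemize}[leftmargin=2.8em]
\item[\textup{(A1)}] (Collisions.) The functions $\nu_i$ and $k_{ij}$ are measurable, $0\le\nu_i\le C$, and $0\le k_{ij}(\xi,\xi')\le C\jb{\xi}^{-10}$.
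\item[\textup{(A2)}] (External field.) $\Ex$ is bounded and continuous on $[0,\infty)\times\overline\Om$.
\item[\textup{(A3)}] (Data.) The data are measurable and $0\le f_i^0\le C/\omega$. In a bounded domain also $0\le f_i^b\le C/\omega$ for all $t\ge0$.
\item[\textup{(A4)}] (Smoothness.) The functions $\nu_i$ and $k_{ij}$ are $C^1$ in $\xi$, with $|\nabla\nu_i|\le C$ and $|\nabla_\xi k_{ij}|\le C\jb{\xi}^{-10}$. The gradient $\nabla_x\Ex$ is bounded and continuous. Finally $f^0\in C^1$ and $\norm{f^0}_{X_1}<\infty$.
\end{itemize}
\end{assumption}

By \eqref{eq:weight}, $\int|f_j|\,d\xi\le C\jb{x}^{-3}\norm{f}_{X_0}$. Hence
\begin{equation}\label{eq:Qbounded}
\norm{Q(f)}_{X_0}\le C\norm{f}_{X_0},\qquad\text{and, under (A4),}\qquad \norm{Q(f)}_{X_1}\le C\norm{f}_{X_1}.
\end{equation}

\subsection{Classical and weak solutions}
\begin{definition}\label{def:sol}
For $\Om=\R^2$ or $\T^2$, a \emph{classical solution} on $[0,T_*)$ is a $C^1$ solution of \eqref{eq:sys} such that $\norm{f(t)}_{X_1}$ is bounded on compact subintervals.

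In a bounded domain, a \emph{weak solution} is a function $f$ with $\norm{f(t)}_{X_0}$ locally bounded such that \eqref{eq:poisson} holds with $\phi(t)\in H^1_0(\Om)$ and
\begin{equation}\label{eq:weak}
\int_0^\infty\!\!\iint\big(f_i\,\Tr_{q_iE/m_i}\psi+Q_i(f)\psi\big)+\iint f_i^0\psi(0)+\int_0^\infty\!\!\int_{\Gamma_-}f_i^b\,\psi\,|v\cdot\mathbf n|=0
\end{equation}
for all $i$ and all $\psi\in C_c^1([0,\infty)\times\overline\Om\times\R^d)$ that vanish on $\Gamma_+$.
\end{definition}

\subsection{Auxiliary inequalities}
The Hardy--Littlewood--Sobolev inequality and elliptic regularity give, in all three geometries,
\begin{equation}\label{eq:field}
\norm{\nabla\phi}_6\le C\norm{n}_{3/2},\qquad \norm{\nabla\phi}_\infty\le C\big(\norm{n}_1+\norm{n}_{9/4}\big).
\end{equation}
On $\R^2$ and $\T^2$, splitting the singular integral at the radii $r$ and $1$ gives the standard bound
\begin{equation}\label{eq:log}
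\norm{\nabla^2\phi}_\infty\le C\big(\norm{n}_1+(1+|\log r|)\norm{n}_\infty+r\norm{\nabla n}_\infty\big),\qquad 0<r\le1 .
\end{equation}

\begin{lemma}[Compensated integrability, {\cite{Ser18}}]\label{lem:CI}
Let $A$ be a bounded, measurable, compactly supported field of symmetric positive semidefinite $3\times3$ matrices on $\R^3$, whose row-wise divergence $\Div A$ is a finite measure. Let $a>0$ bound the total variation of the first component of $\Div A$, and let $b>0$ bound that of the other two. Then
\[
\int_{\R^3}(\det A)^{1/2}\le C\,a^{1/2}\,b
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
By \cite[Theorem~2.3]{Ser18}, applied in a ball containing the support, the integral is at most $C(a+b)^{3/2}$. Replace $A(y)$ by $s^{-1}PA(P^{-1}y)P$, where $P=\operatorname{diag}(s,1,1)$. This multiplies the integral by $s^{1/2}$, replaces $a$ by $sa$, and leaves $b$ unchanged. Take $s=b/a$.
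\end{proof}

For a bounded function $G\ge0$ on $\R^2$ with finite second moment, define
\[
S[G]:=\Big(\det\int_{\R^2}(1,v)\otimes(1,v)\,G\,dv\Big)^{1/2}.
\]

\begin{lemma}[Pointwise interpolation]\label{lem:pointwise}
With $\varrho:=\int G\,dv$,
\begin{align}
\varrho^{3/2}&\le C\,S[G]^{1/3}\Big(\int G^{3/2}\,dv\Big)^{2/3},\label{eq:pw1}\\
\Big(\int G^{2/3}\,dv\Big)^{9/4}&\le C\,S[G]^{3/4}\big(\varrho^{3/2}\big)^{1/4}.\label{eq:pw2}
\end{align}
\end{lemma}

\begin{proof}
We may assume $\varrho>0$. Let $\bar v$ and $\Sigma$ be the mean and the covariance matrix of $G/\varrho$. The matrix $\Sigma$ is positive definite, because $G\,dv$ is not carried by a line. Put
\[
\vartheta:=(\det\Sigma)^{1/2},\qquad z(v):=(v-\bar v)\cdot\Sigma^{-1}(v-\bar v).
\]
Then $\int zG\,dv=2\varrho$, and Schur's formula gives $S[G]=\varrho^{3/2}\vartheta$.

By Chebyshev's inequality, the ellipse $\{z\le4\}$ carries at least half of the mass of $G$. Its area is $4\pi\vartheta$, so H\"older's inequality yields $\varrho/2\le(4\pi\vartheta)^{1/3}(\int G^{3/2})^{2/3}$. Multiplying by $\varrho^{1/2}$ gives \eqref{eq:pw1}.

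Again by H\"older's inequality,
\[
\int G^{2/3}\le\Big(\int(1+z)G\Big)^{2/3}\Big(\int(1+z)^{-2}\Big)^{1/3}=(3\varrho)^{2/3}(\pi\vartheta)^{1/3}=\big(9\pi\varrho^{1/2}S[G]\big)^{1/3}.
\]
This is \eqref{eq:pw2}.
\end{proof}

\section{A space--time estimate for the density}\label{sec:apriori}

In this section $\Om$ is $\R^2$ or $\T^2$, and the velocity is $v\in\R^2$. We put $\iota:=0$ in the plane and $\iota:=1$ on the torus. We fix $L\ge1$ and $0<T'\le T<\infty$. Constants $C$ depend only on $N$, $L$ and $T$.

\begin{definition}\label{def:adm}
Let $g_i(t,x,v)$ be functions and $F_i(t,x)$ measurable force fields, $1\le i\le N$. Write $\rho_i:=\int g_i\,dv$ and $\rho:=\sum_i\rho_i$. The family $(g_i,F_i)$ is \emph{$L$-admissible} on $[0,T']$ if the following hold.
\begin{itemize}[leftmargin=2.8em]
\item[(S1)] $g_i\in C([0,T'],L^1)$, and $0\le g_i\le\Lambda\jb{x}^{-3}\jb{v}^{-6}$ and $|F_i|\le\Lambda$ for some finite $\Lambda$.
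\item[(S2)] There is a measure $\mu\ge0$ on $\Om$ with $\mu(\Om)\le L$ such that, for $\alpha\in\{1,\frac32,\frac94\}$, in the sense of distributions,
\[
\Tr_{F_i}\,g_i^\alpha\le H_{i,\alpha}:=\jb{v}^{-6}\big(L\rho\,g_i^{\alpha-1}+\mu\big),
\]
where $g_i^{\alpha-1}:=1$ if $\alpha=1$.
\item[(S3)] $\norm{(|F_i(t)|-L)_+}_6\le L\norm{\rho(t)}_{3/2}$ for all $t$.
\item[(S4)] $g_i(0)\le L\jb{x}^{-3}\jb{v}^{-6}$.
\item[(S5)] If $\Om=\T^2$, then $\iint|v|^2g_i(t)\le L$ for all $t$.
\end{itemize}
\end{definition}

The number $\Lambda$ makes all integrals below finite. It does not enter the constants.

\subsection{Moment balances and the determinant}
Write $\mm_k[G](t):=\iint\jb{v}^kG(t)\,dx\,dv$.

\begin{lemma}\label{lem:det}
Let $G$ and $F$ be as in \textup{(S1)}, and let $\Tr_FG\le H$, where $H\ge0$ is a measure with $\int\jb{v}^2dH<\infty$. For $I=(t_0,t_1)\subset[0,T']$ and $k\in\{0,1,2\}$ put
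\[
B_k:=\mm_k[G](t_0)+\int_{\{t\in I\}}\jb{v}^k\,dH+k\int_I\iint|F|\jb{v}^{k-1}G .
\]
Then $\mm_k[G]\le B_k$ on $\overline I$, and
\begin{equation}\label{eq:det}
\int_I\int_\Om S[G]\,dx\,dt\le C\Big(B_0+\iota\int_I\mm_1[G]\,dt\Big)^{1/2}\Big(B_1+\iota\int_I\mm_2[G]\,dt\Big).
\end{equation}
\end{lemma}

\begin{proof}
The distribution $\lambda:=H-\Tr_FG$ is nonnegative, hence a Radon measure. Test it with $\jb{v}^k$ times cut-off functions that increase to the indicator of $I\times\Om\times\R^2$. The errors from the cut-offs in $x$ and $v$ tend to zero, because $\jb{v}^3G$ is integrable and $F$ is bounded. Since $\mm_k[G]$ is continuous in time, we obtain
\begin{equation}\label{eq:balance}
\mm_k[G](t_1)+\int_{\{t\in I\}}\jb{v}^k\,d\lambda\le B_k .
\end{equation}
The same holds with $t_1$ replaced by any time in $I$, which proves the first assertion.

On the torus we regard all objects as periodic in $x\in\R^2$. Let $\chi\in C_c^\infty(\R^2)$ with $0\le\chi\le1$, write $V:=(1,v)$, and set
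\[
A(t,x):=\mathbf 1_I(t)\,\chi(x)\int V\otimes V\,G\,dv .
\]
Then $(\det A)^{1/2}=\mathbf 1_I\chi^{3/2}S[G]$. Taking moments of $\Tr_FG=H-\lambda$ gives
\begin{multline*}
\Div_{t,x}A=\chi\Big(\delta_{t_0}\int VG(t_0)\,dv-\delta_{t_1}\int VG(t_1)\,dv\Big)+\mathbf 1_I\,\chi\int V\,(H-\lambda)(dv)\\
+\mathbf 1_I\,\chi\,(0,F)\int G\,dv+\mathbf 1_I\int V\,(v\cdot\nabla\chi)\,G\,dv .
\end{multline*}
In the plane, \eqref{eq:balance} shows that Lemma~\ref{lem:CI} applies with any positive numbers
\[
a\ge2B_0+\norm{\nabla\chi}_\infty\int_I\mm_1[G]\,dt,\qquad b\ge2B_1+\norm{\nabla\chi}_\infty\int_I\mm_2[G]\,dt .
\]
Let $\chi\to1$ with $\norm{\nabla\chi}_\infty\to0$ to obtain \eqref{eq:det}. On the torus we fix a $\chi$ that equals $1$ on a period cell. The same bounds then hold, multiplied by the number of cells that meet the support of $\chi$.
\end{proof}

For the rest of the section $(g_i,F_i)$ is $L$-admissible, and $K_\alpha(t):=\sum_i\iint g_i^\alpha(t)$.

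\begin{lemma}[Effect of the collisions]\label{lem:Lp}
We have $\norm{\rho(t)}_1\le C$ on $[0,T']$. For $\alpha\in\{\frac32,\frac94\}$ and $I=(t_0,t_1)\subset[0,T']$,
\begin{equation}\label{eq:Lp}
\sup_{\overline I}K_\alpha+\sum_i\int_{\{t\in I\}}\jb{v}^2\,dH_{i,\alpha}\le C\Big(1+K_\alpha(t_0)+\int_I\int_\Om\rho^\alpha\Big).
\end{equation}
\end{lemma}

\begin{proof}
The bound $\mm_0\le B_0$ for $G=g_i$ gives $K_1(t)\le C+C\int_0^t(1+K_1)$. Gronwall's inequality then bounds $K_1=\norm{\rho}_1$.

For $\alpha>1$, Young's inequality gives $\jb{v}^{-4}\rho\,g_i^{\alpha-1}\le\jb{v}^{-4\alpha}\rho^\alpha+g_i^\alpha$. Hence, at each time,
\[
\sum_i\iint\jb{v}^2H_{i,\alpha}\le C\big(1+\norm{\rho}_\alpha^\alpha+K_\alpha\big).
\]
Insert this into $\mm_0\le B_0$ for $G=g_i^\alpha$ and apply Gronwall's inequality. This bounds the first term in \eqref{eq:Lp}, and the last display then bounds the second.
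\end{proof}

\subsection{The critical estimate}

\begin{proposition}\label{prop:first}
We have $\displaystyle\int_0^{T'}\!\!\int_\Om\rho^{3/2}\le C$.
\end{proposition}

\begin{proof}
Let $I=(t_0,t_0+\tau)\subset[0,T']$, and put
\[
Z(t):=1+K_{3/2}(t)+\sum_i\mm_1[g_i](t),\qquad X:=\int_I\int_\Om\rho^{3/2}.
\]

\emph{Force.} By (S3), the interpolation inequality $\norm{\rho}_{6/5}\le\norm{\rho}_1^{1/2}\norm{\rho}_{3/2}^{1/2}$ and the mass bound,
\begin{equation}\label{eq:force}
\int_\Om|F_i|\,\rho\le L\norm{\rho}_1+L\norm{\rho}_{3/2}\norm{\rho}_{6/5}\le C\Big(1+\int_\Om\rho^{3/2}\Big).
\end{equation}

\emph{Determinant.} Apply Lemma~\ref{lem:det} to $G=g_i$ and $H=H_{i,1}$. The mass bound gives $\int\jb{v}^2dH_{i,1}\le C$ and $B_0\le C$. By \eqref{eq:force}, $B_1\le C(Z(t_0)+X)$. On the torus, $\mm_1[g_i]\le\mm_2[g_i]\le C$ by (S5). Together with \eqref{eq:Lp} for $\alpha=3/2$, this gives
\begin{equation}\label{eq:step}
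\sup_{\overline I}Z+\sum_i\int_I\int_\Om S[g_i]\le C\big(Z(t_0)+X\big).
\end{equation}

\emph{Absorption.} By \eqref{eq:pw1}, H\"older's inequality in $(t,x)$ and \eqref{eq:step},
\[
X\le C\sum_i\Big(\int_I\int_\Om S[g_i]\Big)^{1/3}\Big(\tau\sup_IK_{3/2}\Big)^{2/3}\le C_*\,\tau^{2/3}\big(Z(t_0)+X\big),
\]
where $C_*=C_*(N,L,T)$. Put $\tau_*:=(2C_*)^{-3/2}$. Since $X$ is finite, $\tau\le\tau_*$ implies $X\le Z(t_0)$. Then \eqref{eq:step} gives $Z(t_0+\tau)\le CZ(t_0)$.

The step $\tau_*$ does not depend on $Z(t_0)$, and $Z(0)\le C$ by (S4). Covering $[0,T']$ by at most $1+T/\tau_*$ consecutive intervals proves the claim.
\end{proof}

\subsection{Closure of the estimates}

\begin{proposition}\label{prop:second}
We have $\displaystyle\int_0^{T'}\!\!\int_\Om\rho^{9/4}\le C$.
\end{proposition}

\begin{proof}
Let $I=(0,T')$, $G_i:=g_i^{3/2}$ and $\varrho_i:=\int G_i\,dv$. We estimate the three finite quantities
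\[
Y:=\int_I\int_\Om\rho^{9/4},\qquad W:=\sum_i\int_I\int_\Om\varrho_i^{3/2},\qquad \mathcal S:=\sum_i\int_I\int_\Om S[G_i].
\]
We apply Lemma~\ref{lem:det} to $G=G_i$ and $H=H_{i,3/2}$. By (S4), \eqref{eq:Lp} and Proposition~\ref{prop:first},
\begin{equation}\label{eq:known}
\mm_2[G_i](0)+\sup_I\norm{\varrho_i}_1+\int\jb{v}^2\,dH_{i,3/2}\le C .
\end{equation}

\emph{Force.} By (S3) and H\"older's inequality,
\[
\int_\Om|F_i|^2\varrho_i\le2L^2\norm{\varrho_i}_1+2L^2\norm{\rho}_{3/2}^2\norm{\varrho_i}_{3/2}.
\]
Take square roots and use H\"older's inequality in time with the exponents $3/2$ and $3$. With Proposition~\ref{prop:first} this gives
\[
\Phi_i:=\int_I\Big(\int_\Om|F_i|^2\varrho_i\Big)^{1/2}dt\le C+C\Big(\int_I\int_\Om\rho^{3/2}\Big)^{2/3}W^{1/3}\le C(1+W)^{1/3}.
\]

\emph{Moments.} Let $e_i:=\sup_I\mm_2[G_i]$. By \eqref{eq:known} and the Cauchy--Schwarz inequality for the measure $G_i\,dx\,dv$,
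\[
B_0\le C,\qquad B_1\le C+C\Phi_i,\qquad e_i\le B_2\le C+2\Phi_i\,e_i^{1/2}.
\]
Hence $\mm_1[G_i]\le B_1\le C(1+W)^{1/3}$ and $\mm_2[G_i]\le C(1+W)^{2/3}$. Now \eqref{eq:det} gives
\begin{equation}\label{eq:S}
\mathcal S\le C(1+W)^{1/6+2/3}=C(1+W)^{5/6}.
\end{equation}

\emph{Conclusion.} Since $G_i^{2/3}=g_i$, inequality \eqref{eq:pw2}, H\"older's inequality and \eqref{eq:S} yield
\begin{equation}\label{eq:Y}
Y\le C\,\mathcal S^{3/4}W^{1/4}\le C(1+W)^{7/8}.
\end{equation}
Since $G_i^{3/2}=g_i^{9/4}$, inequality \eqref{eq:pw1} and \eqref{eq:Lp} for $\alpha=9/4$ yield
\[
W\le C\,\mathcal S^{1/3}\Big(\int_IK_{9/4}\,dt\Big)^{2/3}\le C\,\mathcal S^{1/3}(1+Y)^{2/3}\le C(1+W)^{5/18+7/12}.
\]
The last exponent is $31/36<1$. Therefore $W\le C$, and \eqref{eq:Y} gives $Y\le C$.
\end{proof}

\section{Global classical solutions: proof of Theorem~\ref{thm:A}}\label{sec:classical}

Here $\Om$ is $\R^2$ or $\T^2$, and (A1)--(A4) hold.

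\subsection{The local theory and the maximal solution}

\begin{lemma}[Given field]\label{lem:linear}
Let $E$ and $\nabla_xE$ be bounded and continuous on $[0,T]\times\Om$. Then \eqref{eq:kin} has a unique $C^1$ solution with bounded $X_1$-norm. It is nonnegative, and
\begin{equation}\label{eq:linear}
\norm{f(t)}_{X_j}\le\norm{f^0}_{X_j}\exp\Big(C\int_0^t\big(1+\norm{E}_{W^{j,\infty}}\big)\,ds\Big),\qquad j=0,1 .
\end{equation}
If a source $h$ is added to \eqref{eq:kin}, the bound for $j=0$ holds with $\norm{f^0}_{X_0}+\int_0^t\norm{h}_{X_0}$ in place of $\norm{f^0}_{X_0}$.
\end{lemma}

\begin{proof}
The characteristics $\dot x=v$, $\dot v=q_iE/m_i$ define a $C^1$ flow. By \eqref{eq:weight}, the derivative of $\log\omega$ along them is at most $C(1+\norm{E}_\infty)$ in modulus.

Integrate the equation along the characteristics, keep the loss term on the left, and iterate in the gain term. By \eqref{eq:Qbounded}, the $l$-th term of the resulting series has $X_1$-norm at most $C'(C't)^l/l!$, with $C'$ depending on $E$, $T$ and $f^0$. All terms are nonnegative. The sum is thus a nonnegative $C^1$ solution.

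The bound for $j=0$, and with it uniqueness, follows from \eqref{eq:Qbounded} and Gronwall's inequality. The gradient $\nabla_{x,\xi}f_i$ satisfies the differentiated equation in integrated form along the characteristics. Its right-hand side is bounded by $|\nabla Q_i(f)|+C(1+|\nabla_xE|)|\nabla f_i|$, which gives the bound for $j=1$.
\end{proof}

\begin{proposition}[Continuation criterion]\label{prop:local}
There is a unique maximal classical solution, defined on an interval $[0,T_{\max})$, and it is nonnegative. If $T_{\max}<\infty$, then $\int_0^{T_{\max}}\norm{E}_\infty\,dt=\infty$.
\end{proposition}

\begin{proof}
Let $E[f]$ denote the field \eqref{eq:poisson}. By \eqref{eq:field} and \eqref{eq:log},
\[
\norm{E[f]}_{W^{1,\infty}}\le C\big(1+\norm{f}_{X_1}\big),\qquad \norm{E[f]-E[\tilde f]}_\infty\le C\norm{f-\tilde f}_{X_0}.
\]
Let $f^{(0)}:=0$, and let $f^{(l+1)}$ solve \eqref{eq:kin} with the field $E[f^{(l)}]$. By \eqref{eq:linear} there is $T_1>0$, depending on $f^0$ only through a bound for $\norm{f^0}_{X_1}$, such that $\norm{f^{(l)}}_{X_1}\le2\norm{f^0}_{X_1}$ on $[0,T_1]$ for all $l$.

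The difference $f^{(l+1)}-f^{(l)}$ solves \eqref{eq:kin} with zero data and the source $\frac{q_i}{m_i}(E[f^{(l-1)}]-E[f^{(l)}])\cdot\nabla_vf_i^{(l)}$. Hence
\[
\norm{(f^{(l+1)}-f^{(l)})(t)}_{X_0}\le C\int_0^t\norm{f^{(l)}-f^{(l-1)}}_{X_0}\,ds,
\]
and $f^{(l)}$ converges in $X_0$, uniformly on $[0,T_1]$, to some $f$. Apply \eqref{eq:log} to differences of iterates, with $r$ small. This shows that $\nabla_xE[f^{(l)}]$ also converges uniformly, so Lemma~\ref{lem:linear} applies to $E[f]$. By the same difference estimate, the solution it provides is the limit of the $f^{(l)}$. Thus $f$ is a nonnegative classical solution. The difference estimate also gives uniqueness. If $T_{\max}<\infty$, then $\norm{f(t)}_{X_1}$ is unbounded, since otherwise we could restart the construction close to $T_{\max}$.

Now suppose that $T_{\max}$ and $\int_0^{T_{\max}}\norm{E}_\infty\,dt$ are both finite. Then $\norm{f}_{X_0}$ is bounded by \eqref{eq:linear}, and so are $\norm{n}_1$ and $\norm{n}_\infty$. Put $y:=\log(e+\norm{f}_{X_1})$. Taking $r=e^{-y}$ in \eqref{eq:log} gives $\norm{E}_{W^{1,\infty}}\le C(1+y)$. By \eqref{eq:linear}, $y(t)\le C+C\int_0^t(1+y)\,ds$. Hence $y$ is bounded, a contradiction.
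\end{proof}

\subsection{The energy balance on the torus}
To verify (S5) we use that charge-conserving collisions do not appear in the balance of the field energy, even when they create particles. In \cite{He26} the same cancellation is combined with the number of carriers for a drift--diffusion model of discharge.

\begin{lemma}\label{lem:energy}
Let $\Om=\T^2$ and let \textup{(H)} hold. Then
\[
\mathcal E(t):=\frac12\norm{\nabla\phi}_2^2+\sum_i\iint\Big(1+\frac{m_i}2|v|^2\Big)f_i\le\mathcal E(0)\,e^{Ct}\qquad\text{on }[0,T_{\max}).
\]
\end{lemma}

\begin{proof}
Let $J:=\sum_iq_i\int vf_i\,d\xi$. By (H), $\partial_tn+\nabla\cdot J=0$, so the first term of $\mathcal E$ has the derivative $\int\nabla\phi\cdot J$. By \eqref{eq:kin} and (A1), the derivative of the second term is at most $\int E\cdot J+C\norm{\rho}_1$. Since $E+\nabla\phi=\Ex$, we obtain
\[
\mathcal E'\le\norm{\Ex}_\infty\norm{J}_1+C\norm{\rho}_1\le C\mathcal E .\qedhere
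\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that $T:=T_{\max}<\infty$. Define
\begin{equation}\label{eq:marginal}
g_i:=f_i\ \text{ if }d=2,\qquad g_i:=\int_\R f_i\,dw\ \text{ if }d=3,\qquad F_i:=\frac{q_i}{m_i}E .
\end{equation}
We check that this family is $L$-admissible on $[0,T']$ for every $T'<T$, with $L$ independent of $T'$.

Conditions (S1) and (S4) follow from \eqref{eq:weight}. Dropping the loss term and using (A1), we get
\[
\Tr_{F_i}g_i\le C\jb{v}^{-9}\rho .
\]
By the chain rule, (S2) holds with $\mu=0$. Condition (S3) follows from (A2) and \eqref{eq:field}, and (S5) from Lemma~\ref{lem:energy}.

Lemma~\ref{lem:Lp} and Proposition~\ref{prop:second} now bound $\rho$ in $L^\infty((0,T'),L^1)\cap L^{9/4}((0,T')\times\Om)$, uniformly in $T'<T$. By \eqref{eq:field},
\begin{equation}\label{eq:Ebound}
\int_0^{T}\norm{E}_\infty\,dt\le C\int_0^T\big(1+\norm{\rho}_1+\norm{\rho}_{9/4}\big)\,dt<\infty .
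\end{equation}
This contradicts Proposition~\ref{prop:local}.
\end{proof}

\section{The inflow problem: proof of Theorem~\ref{thm:B}}\label{sec:inflow}

Here $\Om$ is a smooth bounded domain, and (A1)--(A3) hold.

\subsection{The linear problem}
We use the classical theory of transport equations with inflow data in the following form.

\begin{lemma}[{\cite{Bar70,BP87,Mis00}}]\label{lem:inflow}
Let $F$ and $\nabla_xF$ be bounded and continuous on $[0,T]\times\R^2$, and let $0\le\nu\in L^\infty$. Let $h$, $u^0$ and $u^b$ be measurable and bounded by a multiple of $\jb{\xi}^{-6}$. Then the problem
\[
\Tr_Fu+\nu u=h,\qquad u(0)=u^0,\qquad u=u^b\ \text{ on }\Gamma_-
\]
has a unique bounded weak solution, given by integration along the characteristics. It belongs to $C([0,T],L^1)$. It has a trace $\gamma u$ on the boundary, which equals $u^b$ on $\Gamma_-$ and is nonnegative if $u$ is. For $\beta\in C^1(\R)$ with $\beta(0)=0$,
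\begin{equation}\label{eq:green}
\Tr_F\big(\mathbf 1_\Om\,\beta(u)\big)=\mathbf 1_\Om\,\beta'(u)(h-\nu u)-(v\cdot\mathbf n)\,\beta(\gamma u)\,dS
\end{equation}
in the sense of distributions on $(0,T)\times\R^2\times\R^d$, where $dS$ is arc length on $\partial\Om$.
\end{lemma}

Let $E$ be a field of this class. Iterating in the gain term as in Lemma~\ref{lem:linear}, we obtain a weak solution $f\ge0$ of \eqref{eq:kin} with the inflow data $f^b$. It is unique among solutions with bounded $X_0$-norm, and it satisfies
\begin{equation}\label{eq:inflowbounds}
\norm{f(t)}_{X_0}\le C\exp\Big(C\int_0^t\big(1+\norm{E}_\infty\big)\,ds\Big),\qquad \norm{\rho(t)}_1\le Ce^{Ct}.
\end{equation}
The second bound follows from \eqref{eq:green} with $\beta(u)=u$ and Gronwall's inequality. The constants do not depend on $E$.

\begin{lemma}[Compactness]\label{lem:compact}
Consider a family of such solutions for which $\sup_{[0,T]}\norm{f}_{X_0}$ is bounded. Then the gradients $\nabla\phi$ of the Dirichlet potentials of their charge densities form a relatively compact subset of $C([0,T]\times\overline\Om)$.
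\end{lemma}

\begin{proof}
The functions $n$, $\int vf_i\,d\xi$ and $\int Q_i(f)\,d\xi$ are uniformly bounded. Hence $\nabla\phi$ is bounded in $W^{1,4}(\Om)\subset C^{0,1/2}(\overline\Om)$. Integrating \eqref{eq:kin} in $\xi$ shows that $\partial_tn$ is bounded in $H^{-1}(\Om)$, so $\partial_t\nabla\phi$ is bounded in $L^2(\Om)$. The claim follows by interpolation and the Arzel\`a--Ascoli theorem.
\end{proof}

\subsection{Regularization and passage to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\eta_\varepsilon$ be a standard mollifier on $\R^2$, and put $R_\varepsilon U:=\eta_\varepsilon*_x(\mathbf 1_\Om U)$.

\emph{Approximate solutions.} Fix $\varepsilon>0$ and $T_\varepsilon:=1/\varepsilon$. Given $U\in C([0,T_\varepsilon]\times\overline\Om)^2$, let $f$ solve the linear inflow problem with the field $E=R_\varepsilon(\Ex-\sigma U)$, and set $\mathcal F(U):=\nabla\phi$.

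Since $\norm{\nabla\phi}_1\le C\norm{n}_1$, the second bound in \eqref{eq:inflowbounds} gives a number $D$ such that $\mathcal F$ takes values in the closed convex set
\[
\mathcal K:=\big\{U:\ \norm{U(t)}_1\le D\ \text{ for all }t\in[0,T_\varepsilon]\big\}.
\]
For $U\in\mathcal K$, the field $E$ is bounded in terms of $\varepsilon$ and $D$. So $\mathcal F(\mathcal K)$ is relatively compact, by \eqref{eq:inflowbounds} and Lemma~\ref{lem:compact}.

If $U_l\to U$ in $\mathcal K$, then the fields converge uniformly. Every weak-$*$ limit of the corresponding solutions satisfies \eqref{eq:weak} with the limit field, and by uniqueness it is the solution associated with $U$. Hence $\mathcal F$ is continuous. Schauder's theorem gives a fixed point, that is, a solution $f^\varepsilon\ge0$ on $[0,T_\varepsilon]$ with the field
\[
E^\varepsilon=R_\varepsilon(\Ex-\sigma\nabla\phi^\varepsilon).
\]

\emph{Uniform bounds.} Fix $T$ and let $\varepsilon\le1/T$. Define $g_i$ and $F_i$ from $f^\varepsilon$ and $E^\varepsilon$ by \eqref{eq:marginal}, and extend $g_i$ by zero to $x\in\R^2$. We check that this family is $L$-admissible in the plane on $[0,T]$, with $L$ independent of $\varepsilon$.

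Conditions (S1) and (S4) follow from \eqref{eq:inflowbounds} and (A3). The operator $R_\varepsilon$ does not increase $L^p$-norms, so (S3) follows from \eqref{eq:field}. Test functions independent of $w$ are allowed in \eqref{eq:weak}, by the decay of $f^\varepsilon$. They show that $g_i$ solves an inflow problem with two velocity variables. Its source is at most $C\jb{v}^{-9}\rho$ and its inflow datum is at most $C\jb{v}^{-9}$. Apply \eqref{eq:green} with $\beta(u)=u^\alpha$ for $u\ge0$, and discard the nonpositive contribution of $\Gamma_+$. This gives (S2) with $\mu=C\,dS$.

By Proposition~\ref{prop:second} and \eqref{eq:field}, the bound \eqref{eq:Ebound} holds for $E^\varepsilon$ uniformly in $\varepsilon$. Then \eqref{eq:inflowbounds} yields
\[
0\le f_i^\varepsilon\le C_T\jb{\xi}^{-10}\qquad\text{for }0\le t\le T .
\]

\emph{The limit.} Along a diagonal subsequence, $f^\varepsilon\to f$ weakly-$*$ on every bounded time interval. By Lemma~\ref{lem:compact} we may also assume that $\nabla\phi^\varepsilon\to\nabla\phi$ uniformly there. The pointwise bound implies that $n^\varepsilon$ and $Q_i(f^\varepsilon)$ converge weakly to $n$ and $Q_i(f)$. Moreover $E^\varepsilon\to\Ex-\sigma\nabla\phi$ boundedly and pointwise in $\Om$. We can therefore pass to the limit in \eqref{eq:poisson} and \eqref{eq:weak}. The bound on $f$ is inherited, and the bound on $\nabla\phi$ follows from elliptic regularity because $n$ is bounded.
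\end{proof}

\section{Discussion and open problems}\label{sec:disc}

\subsection{Three space dimensions}
In three dimensions the analogue of \eqref{eq:pw1} controls $\rho^{4/3}$. The proof of Proposition~\ref{prop:first} would then need $\int|\nabla\phi|\rho\le C(1+\int\rho^{4/3})$ at fixed mass. This inequality is false: for a density concentrated at scale $\ell$, the two sides are of order $\ell^{-2}$ and $\ell^{-1}$. Large-data regularity for \eqref{eq:semi} in three space dimensions remains open.

\subsection{Unbounded collision frequencies}
Assumption (A1) bounds the gain term by the density. For cross-sections that grow with the speed, the density is replaced by a higher velocity moment, which Lemma~\ref{lem:pointwise} does not control. Our constants also depend on the size of the kernels, so the estimates are not uniform in the diffusion scaling of \cite{MT07}.

\subsection{Uniqueness in bounded domains}
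Theorem~\ref{thm:B} does not assert uniqueness. The argument of Proposition~\ref{prop:local} uses a bound on $\nabla_vf$, which can fail along characteristics that graze the boundary.

\end{document}
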